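\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\toP}{\stackrel{\scriptscriptstyle P}{\to}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Consistent Simultaneous Bounds for All False Discovery Proportions under Strong and Unknown Gaussian Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Closed testing with Simes local tests bounds the false discovery proportion (FDP) in all subsets of the hypotheses. It relies on an assumption about the dependence, and it allows for $1/\alpha$ times the expected number of false discoveries. We show that for normal test statistics in large problems the \emph{realized} number of false discoveries can instead be bounded from the $p$-values alone. The correlation matrix may be unknown, singular, of any sign pattern and without decay; only the number of near-duplicate tests is restricted. The basis is a new law for Gaussian vectors: if the correlations are at most $\rho$, then multiplying a small threshold by $c$ multiplies the number of null $p$-values below it by essentially at least $c$ and at most $c^{1/(1-\rho)}$, at all such thresholds at once. Both exponents are sharp. The resulting FDP bounds are consistent, uniformly over all sets at least comparable in size to the signal, whenever an oracle could separate signal from noise by a small threshold. They are also asymptotically exact for Benjamini-Hochberg sets when signal and noise overlap. No procedure that is monotone in the $p$-values has the latter property.
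\end{abstract}

\section{Introduction}

The number of false discoveries behaves very differently with and without dependence. Among $m$ independent null $p$-values, close to $mt$ fall below a threshold $t$ once $mt$ is large. For correlated test statistics this number need not concentrate. It can be several times $mt$ in one experiment and a vanishing fraction of $mt$ in the next \citep{Efron2007}.

Simultaneous confidence bounds for the false discovery proportion (FDP) must allow for this variability. \citet{Goeman2011} derived such bounds from closed testing, and \citet{Goeman2019} studied them in large problems for Simes local tests. They showed that power does not vanish as $m$ grows. They also proved consistency for sets of size proportional to $m$, under independence, as the sample size tends to infinity. At a fixed sample size, however, the Simes bound allows for about $mt/\alpha$ false discoveries below $t$, which at 95\% confidence is twenty times the expected number. Its validity is also conditional on the Simes inequality. For two-sided normal tests with general correlations that inequality is open \citep{Zhang2026}, although \citet{Wei2026} proved it up to a constant factor.

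Sharper bounds have so far required more information. They are available under independence \citep{Genovese2004, Katsevich2020, Meah2024}, or when the raw data can be permuted \citep{Meinshausen2006, Hemerik2019, Blanchard2020}. The realized FDP can be estimated if the covariance is known \citep{Fan2012}, and a single common factor can be estimated and removed \citep{Carpentier2021}. Without such information even the procedure of \citet{Benjamini1995}, abbreviated BH, can fail to control the false discovery rate of normal tests \citep{Dobriban2026, Lei2026}.

This leaves the question whether one vector of $p$-values, with unknown and possibly strong dependence, contains enough information to bound its own false discoveries accurately. We show that for normal statistics it does. The number of small null $p$-values is unpredictable, but its rate of change with the threshold is not. Halving a small threshold essentially at least halves the number of null $p$-values below it. The number of $p$-values between $t$ and $2t$, which we observe, therefore bounds the number of false discoveries below $t$, which we do not.

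We first fix notation and state the law behind this claim, Theorem~\ref{thm_law}, which is our main result. Next we turn it into simultaneous confidence bounds. We show that these are consistent under an oracle condition, also in settings where Simes-based closed testing has vanishing power, and that they are asymptotically exact for sets rejected by BH. Finally, we show that exactness requires giving up monotonicity. Proofs are collected in the appendix.

\section{FDP confidence and Gaussian dependence}

Let $p_1,\ldots,p_m$ be $p$-values for hypotheses $H_1,\ldots,H_m$, and let $T$ be the index set of the true ones. For $S\subseteq\{1,\ldots,m\}$ write $\tau(S)=|S\cap T|$ and $\pi(S)=\tau(S)/\max(|S|,1)$. A simultaneous $(1-\alpha)$-confidence bound is a function $\bar\tau$ of $S$ and the $p$-values such that
\begin{equation}\label{coverage}
\Prob\big(\tau(S)\leq\bar\tau(S)\textrm{ for all }S\big)\geq1-\alpha.
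\end{equation}
The corresponding FDP bound is $\bar q(S)=\bar\tau(S)/\max(|S|,1)$. We write $L_t=\{i\colon p_i\leq t\}$ and
\[
N(t)=|L_t|,\qquad V(t)=\tau(L_t),\qquad A(t)=N(t)-V(t)
\]
for the numbers of discoveries, false discoveries and true discoveries at threshold $t$.

Let $0\leq\rho<1$ and $D\geq1$. We say that a random vector $(Z_i)$ belongs to $\G(\rho,D)$ if it is jointly normal with standard normal margins and
\begin{equation}\label{class}
|\{j\colon \mathrm{corr}(Z_i,Z_j)>\rho\}|\leq D\quad\textrm{for every }i.
\end{equation}
We assume that $(Z_i)_{i\in T}\in\G(\rho,D)$, and that either $p_i=\bPhi(Z_i)$ for all $i\in T$ or $p_i=2\bPhi(|Z_i|)$ for all $i\in T$. Here $\bPhi$ is the standard normal survival function. The $p$-values of false hypotheses are arbitrary, and may depend on the others in any way.

Condition (\ref{class}) only limits near-duplicates. With $\rho=0.99$, for example, each statistic may have $D-1$ almost exact copies, and all its other correlations are free in $[-1,0.99]$. There may be any number of latent factors, and there need not be any independent noise. In particular, we do not impose the decay of correlations that is usual in extreme value theory \citep{Berman1964}.

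We use one earlier result on $V$, which holds for every correlation matrix. It restates Wei's bound of $2e\alpha$ on the size of the Simes test at level $\alpha$.

\begin{lemma}[\citealp{Wei2026}]\label{lem_wei}
For all $y>0$, $\Prob\big(V(t)>ymt\textrm{ for some }t>0\big)\leq2e/y$.
\end{lemma}

\section{The tail of the null $p$-values}

Lemma~\ref{lem_wei} compares $V(t)$ with its expectation. The following theorem compares $V$ with itself at nearby thresholds.

\begin{theorem}\label{thm_law}
For all $0\leq\rho<1$, $\alpha,\eps\in(0,1)$ and $C>1$ there are $\eta>0$ and $K<\infty$ with the following property. For every $m$, every $D$ and every null distribution in $\G(\rho,D)$, with probability at least $1-\alpha$, we have for all $0<t\leq\eta$ and $1\leq c\leq C$ that
\begin{equation}\label{law}
(1-\eps)\,c\,V(t)-KD\ \leq\ V(ct)\ \leq\ (1+\eps)\,c^{1/(1-\rho)}\,V(t)+KD
\end{equation}
and
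\begin{equation}\label{law2}
V(ct)\ \leq\ c\,V(t)+\eps mt+KD.
\end{equation}
\end{theorem}

The constants do not depend on $m$ or on the correlation matrix. The confidence level affects only $\eta$ and $K$, and not the factors multiplying $V(t)$. Inequality (\ref{law}) is relative to the realized count, so it stays informative when $V(t)$ is far below $mt$, as is typical under strong dependence. Inequality (\ref{law2}) adds that wherever $V(t)$ is of order $mt$ and large relative to $D$, the null $p$-values are locally uniform, though at a random intensity.

Simple examples show that the form of the theorem cannot be improved. Let $m\to\infty$ and then $t\to0$. The ratio $V(ct)/V(t)$ tends to $c$ under independence and to $c^{1/(1-\rho)}$ if all correlations equal $\rho$, so both exponents are attained. For independent blocks of $D$ identical statistics $V$ jumps from $0$ to $D$, so a term of order $D$ is needed. The restriction to small $t$ is needed as well. At fixed $t$ a large common factor makes $V(ct)/V(t)$ close to 1, with a probability that does not vanish as $m\to\infty$.

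The proof writes the statistics as the result of a small random perturbation of a vector with the same distribution. The statistics near the threshold are split into groups, in each of which the perturbation acts as a common shift plus nearly independent noise. The noise makes the counts locally a mixture of normal tails. This gives the upper bound in (\ref{law}) and shows that the counts are almost log-convex. A hypercontractive argument gives the lower bound over a wide range of thresholds, and log-convexity transfers it to narrow ranges.

The ingredients have precedents. Invariance under perturbation is the stochastic stability of \citet{Aizenman1998}; see also \citet{Ruzmaikina2005}. The splitting is an elementary relative of the decompositions of \citet{Eldan2018} and \citet{Austin2019}. Normality within groups is the phenomenon described by \citet{Diaconis1984}, and hypercontractivity is a standard tool for Gaussian extremes \citep{Chatterjee2014}.

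\section{A bound from neighboring $p$-values}

Fix $C\geq2$ and $0<\eps\leq1/2$, and define
\begin{equation}\label{def_U}
U(t)=(1+\eps)\,\frac{N(Ct)-N(t)}{C-1}+KD.
\end{equation}
This resembles the estimator of \citet{Storey2002}, except that the null density is measured just above $t$ instead of near 1. Under dependence the two densities can be entirely different. As usual \citep{Blanchard2020}, a bound for all $V(t)$ extends to all sets by
\begin{equation}\label{def_bound}
\bar\tau(S)=\min\Big\{|S|,\ \min_{0<t\leq\eta}\big(U(t)+|S\setminus L_t|\big)\Big\}.
\end{equation}
The function being minimized changes only at the points $p_i$ and $p_i/C$, so $\bar\tau(S)$ takes $O(m)$ time after one sort of the $p$-values.

\begin{theorem}\label{thm_bound}
There are $\eta>0$ and $K<\infty$, depending only on $\rho$, $\alpha$, $\eps$ and $C$, such that (\ref{def_bound}) satisfies (\ref{coverage}) for every $m$, $D$ and null distribution in $\G(\rho,D)$. Moreover, with probability at least $1-\alpha$, for all $0<t\leq\eta$,
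\begin{multline}\label{sandwich}
V(t)\ \leq\ U(t)\ \leq\ \min\big\{(1+\eps)V(t)+\eps mt,\ 2C^{1/(1-\rho)}V(t)\big\}\\
+2KD+2\,\frac{A(Ct)-A(t)}{C-1}.
\end{multline}
\end{theorem}

Up to a term of order $D$ and the true discoveries that fall in the window $(t,Ct]$, the bound is within a constant factor of the realized number of false discoveries. That factor is close to 1 if $V(t)$ is of order $mt$. In the next two sections $\bar\tau$ and $\bar q$ refer to (\ref{def_bound}) with these constants, $\rho$ is fixed, and the distribution and $D$ may vary with $m$.

\section{Consistency under strong dependence}

Let $m_1=m-|T|$. Imagine an oracle that knows $T$ and picks a small threshold after seeing the data. If it can find almost all false hypotheses while making relatively few errors, then the confidence bound is accurate for all sets at once.

\begin{theorem}\label{thm_consistency}
Fix $\alpha$, $\eps$ and $C$, and let $m_1/D\to\infty$. Suppose that there are positive, possibly random, thresholds $t_m\toP0$ with $V(t_m)/m_1\toP0$ and $A(t_m)/m_1\toP1$. Then
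\[
\max_{S}\ \{\bar\tau(S)-\tau(S)\}/m_1\ \toP\ 0.
\]
\end{theorem}

In particular, $\bar q(S)\leq\pi(S)+o_P(1)$ uniformly over all $S$ with $|S|\geq\delta m_1$, for any $\delta>0$. In contrast to the consistency theorem of \citet{Goeman2019}, this allows strong dependence, sets of vanishing relative size, and sets chosen from the data.

The gain over Simes can be more than a constant factor. Consider one-sided tests with
\[
Z_i=\mu_i+\sqrt\rho\,W+\sqrt{1-\rho}\,\xi_i,
\]
where $\rho>0$ and $W,\xi_1,\ldots,\xi_m$ are independent standard normal. Let $m_1\sim m^{1-\beta}$ of the means equal $\sqrt{2r\log m}$ and the others zero, with $(1-\rho)\beta<r<\beta<1$. Take $(1-\rho)\beta<r'<r$ and $t_m=\bPhi(\sqrt{2r'\log m})$. Conditioning on $W$ gives $V(t_m)\leq m^{1-r'/(1-\rho)+o_P(1)}$ and $A(t_m)/m_1\toP1$. Theorem~\ref{thm_consistency} therefore gives $\bar q(T^c)\toP0$.

On the other hand, by Lemma~1 and Theorem~1 of \citet{Goeman2019}, with probability at least $1-\alpha$ Simes-based closed testing certifies at most $A(\alpha m_1/|T|)$ true discoveries in $T^c$. This is $o_P(m_1)$ because $r<\beta$, so on that event its FDP bound for the same set tends to 1. The new bound benefits from the common factor without being told that there is one.

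\section{Relationship to Benjamini-Hochberg}

We now turn to the case in which signal and noise overlap, so that the sets of interest have an FDP strictly between 0 and 1. Let $t_m\to0$ be deterministic with $mt_m/D\to\infty$. We assume that, for some constants $b$ and $\beta<1$,
\begin{equation}\label{signal}
\E A(ct_m)\leq b\,c^{\beta}\,mt_m\quad\textrm{for all }c\geq1.
\end{equation}
This says that there are at most of order $mt_m$ true discoveries at $t_m$, and that their number grows more slowly than linearly with the threshold. For example, put $z_m=\bPhi^{-1}(t_m)$ and consider one-sided tests with $N(\mu_m,1)$ alternatives. Then (\ref{signal}) holds for large $m$ if $\liminf\mu_m/z_m>0$ and $\E A(t_m)=O(mt_m)$. Indeed, $d\log\E A(t)/d\log t$ is the ratio of the normal hazard rates at $z-\mu_m$ and at $z=\bPhi^{-1}(t)$. This ratio increases in $z$, the hazard rate being log-concave, and it stays away from 1 at $z_m$.

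\begin{theorem}\label{thm_exact}
Assume (\ref{signal}). Let $\alpha\to0$, $\eps\to0$ and $C\to\infty$ so slowly that $KD/(mt_m)\to0$ and $t_m/\eta\to0$. Then
\[
\sup_{t_m\leq t\leq\eta}\frac{|U(t)-V(t)|}{mt}\toP0,
\]
and for every $\delta>0$,
\[
\sup\big\{|\bar q(L_t)-\pi(L_t)|\colon t\geq t_m,\ |L_t|\geq\delta mt\big\}\toP0,
\]
where an empty supremum is zero.
\end{theorem}

The set $B_q$ rejected by BH at level $q$ equals $L_t$ for $t=q|B_q|/m$. Hence $\bar q(B_q)-\pi(B_q)\toP0$, uniformly over all $q$ with $q|B_q|\geq mt_m$. The FDP of BH may itself have a non-degenerate limiting distribution, and the bound then follows its realized value, with confidence tending to 1. For comparison, \citet{Goeman2019} guarantee about $q/\alpha$ for this set.

Condition (\ref{signal}) plays no role in validity. By Theorem~\ref{thm_bound} alone, rejecting the largest $L_t$ with $\bar q(L_t)\leq q$ gives an FDP above $q$ with probability at most $\alpha$, and so a false discovery rate of at most $q+\alpha$.

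\section{Monotone procedures}

We call a bound \emph{monotone} if, for every $S$, decreasing $p$-values never increases $\bar\tau(S)$. Closed testing with Simes, Fisher or any other monotone local tests gives a monotone bound. The bound (\ref{def_bound}) is not monotone, since a $p$-value that drops into the window $(t,Ct]$ increases $U(t)$. The next theorem shows that this is unavoidable.

\begin{theorem}\label{thm_monotone}
Let $\tilde\tau$ be a monotone bound that satisfies (\ref{coverage}) for one-sided tests with null distribution in $\G(\rho,1)$, for some $\rho>0$. Let $t_m\to0$ with $mt_m\to\infty$, and let $1<\lambda<\lambda'$. Suppose that the $p$-values are independent with common density $f_m$, where $\inf f_m\to1$ and $f_m\geq\lambda'$ on $[0,t_m]$. Then
\[
\limsup_{m\to\infty}\Prob\big(\tilde\tau(L_{t_m})\leq\lambda mt_m\big)\ \leq\ \frac{\alpha}{\bPhi(\sqrt{2\log\lambda})}.
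\]
\end{theorem}

In a sparse two-group mixture model satisfying these conditions and (\ref{signal}), both $V(t_m)$ and our bound are $(1+o_P(1))mt_m$. Letting $\lambda\downarrow1$ shows that a monotone bound achieves this with probability at most $2\alpha+o(1)$. To stay below $\lambda mt_m$ with probability tending to 1 it needs $\bPhi(\sqrt{2\log\lambda})\leq\alpha$, which means $\lambda>3.86$ at $\alpha=0.05$.

\section{Discussion}

Simultaneity over all subsets and robustness against unknown dependence both seem to call for a large safety margin. We have shown that for normal test statistics at small thresholds the margin can vanish in the limit, provided that the relevant counts are large relative to the number of near-duplicates of a test. Dependence can change the number of small null $p$-values by orders of magnitude, but it cannot give them the shape of a signal.

Using this fact requires a non-monotone procedure. An excess of moderately small $p$-values is evidence that the noise is inflated, and should make us more careful about the very small ones. A monotone procedure cannot use such evidence.

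Our results have limitations. Theorem~\ref{thm_bound} holds for every $m$, but we have not computed $\eta$ and $K$, and the values that the proof yields are far too conservative for applications. Practical constants will need a sharper analysis or a smaller class of correlation matrices. We have assumed point null hypotheses and known variances. Finally, Theorem~\ref{thm_law} says nothing about the smallest $O(D)$ null $p$-values, so it does not settle the two-sided Simes inequality. For very small sets one should take the minimum of (\ref{def_bound}) and a bound based on Lemma~\ref{lem_wei}, dividing $\alpha$ between the two.

\appendix

\section{Proofs}

We use the following standard facts. With $\phi$ the normal density,
\begin{equation}\label{mills}
y\leq\phi(y)/\bPhi(y)\leq\max(y,0)+1,\qquad(\log\bPhi)''\geq-1.
\end{equation}
A jointly normal vector with standard margins can be written as $\xi_i=\langle v_i,g\rangle$, with unit vectors $v_i$ and $g$ standard normal. Its order statistics are 1-Lipschitz functions of $g$. By Gaussian isoperimetry, a 1-Lipschitz $f$ with $\Prob(f(g)\geq a)\geq\bPhi(s)$ has $\Prob(f(g)<a-s-x)\leq\bPhi(x)$ for $s,x\geq0$. If $f$ is $\ell$-Lipschitz, then $\E e^{s(f-\E f)}\leq e^{s^2\ell^2/2}$ for all $s$.

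We also use the theorem of \citet{Borell1985}. Let $g^*$ be an independent copy of $g$, let $0\leq r\leq1$ and put $\hat g=rg+\sqrt{1-r^2}\,g^*$. If $\Prob(g\in E)=\bPhi(a)$ and $\Prob(\hat g\in E')=\bPhi(a')$, then
\begin{equation}\label{borell}
\Prob(g\in E,\ \hat g\in E')\leq\Prob\big(g_1\geq a,\ rg_1+\sqrt{1-r^2}\,g_1^*\geq a'\big).
\end{equation}

The proof of Theorem~\ref{thm_law} takes three lemmas. The first shows that over wide ranges exceedance counts fall at least as fast as the normal tail.

\begin{lemma}\label{lem_wide}
Let $\xi$ be jointly normal with standard margins, and let $n(b)=|\{i\colon\xi_i\geq b\}|$. If $x\geq10$, $b\geq0$ and $b'\geq b+3x$, then with probability at least $1-2\bPhi(x)$,
\[
n(b)\geq\tfrac15\exp\big\{\tfrac12(b'-x)^2-\tfrac12(b+2x)^2\big\}\,n(b').
\]
\end{lemma}

\begin{proof}
Write $c=b'-x$, and let $\Gamma$ be the exponential factor. Let $k$ be the largest integer with $\Prob(n(c)\geq k)\geq1/2$. By isoperimetry, $\Prob(n(b')>k)\leq\bPhi(x)$, so we may assume $k\geq1$. We will show that
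\begin{equation}\label{tenth}
\Prob\big(n(b+2x-7)\geq k\Gamma/5\big)>1/10.
\end{equation}
Since $1/10>\bPhi(2)$ and $2x-9\geq x$, isoperimetry then gives $\Prob(n(b)<k\Gamma/5)\leq\bPhi(x)$, and the lemma follows.

Suppose that (\ref{tenth}) fails. Define $r\in(0,1)$ by $rc+4=b+2x$, and put $\hat\xi_i=\langle v_i,\hat g\rangle$. The event $F$ that fewer than $k\Gamma/5$ of the $\hat\xi_i$ are at least $rc-3$ then has probability at least $9/10$. Let $E_i$ be the event that $n(c)\geq k$ and $\xi_i$ is among the $k$ largest, with ties broken by index. Let $E_i'=F\cap\{\hat\xi_i\geq rc-3\}$. Then $k/2\leq\sum_i\Prob(E_i)\leq k$ and $\sum_i\Prob(E_i')\leq k\Gamma/5$. On $E_i$ we have $\hat\xi_i\geq rc-3$ unless $\langle v_i,g^*\rangle<-3$, so
\[
\textstyle\sum_i\Prob(E_i\cap E_i')\geq k/2-k/10-k\bPhi(3)\geq k/3.
\]
Discard the indices with $\Prob(E_i)=0$. For the others write $\Prob(E_i)=\bPhi(a_i)$, where $a_i\geq c\geq20$. If $\Prob(E_i')\leq\bPhi(ra_i+4)$, then (\ref{borell}) gives
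\[
\Prob(E_i\cap E_i')\leq\bPhi(a_i+1)+\bPhi(3)\bPhi(a_i)\leq\Prob(E_i)/10.
\]
The remaining indices therefore have $\sum\Prob(E_i)\geq k/3-k/10>k/5$. For $a\geq c$ we have $ra+4\leq a$, and $a^2-(ra+4)^2$ is increasing in $a$. By (\ref{mills}) each remaining index thus has $\Prob(E_i')\geq\Gamma\,\Prob(E_i)$. This gives $\sum_i\Prob(E_i')>k\Gamma/5$, a contradiction.
\end{proof}

The second lemma approximates exceedance counts, with small relative error, by a random mixture of normal tails.

\begin{lemma}\label{lem_mixture}
Fix $\rho$ and $\sigma>0$ with $\sigma^2<1-\rho$. Let $J$ be large enough, and put $\kappa=J^{-1/10}$ and $\vartheta=\exp(-J^{1/10})$. Let $(\xi_1,\ldots,\xi_M)\in\G(\rho,D)$ with $M\geq De^J/2$, and let $u_1,\ldots,u_M$ be constants. There is a finite sum
\[
F(w)=\sum_l\pi_l\,\bPhi\Big(\frac{w-a_l-X_l}{s_l}\Big),
\]
in which $\pi_l\geq0$, $a_l\in\{u_1,\ldots,u_M\}$ and $s_l\in[\sigma,1]$ are constants, $\sum_l\pi_l\geq M/2$, and each $X_l$ is centered normal with variance at most 1, such that for each $w$, with probability at least $1-2\vartheta$,
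\[
e^{-\kappa}F(w+\kappa)-\vartheta M\ \leq\ |\{i\colon u_i+\xi_i\geq w\}|\ \leq\ e^{\kappa}F(w-\kappa)+\vartheta M.
\]
\end{lemma}

\begin{proof}
We first split the indices into weighted groups. Given weights $c_i\in[0,1]$ with sum $c\geq\vartheta^3M$, let $y^*$ maximize
\[
\log\sum_ic_ie^{\langle y,v_i\rangle}-2\|y\|^2/J.
\]
Let $\nu$ be the probability vector proportional to $c_ie^{\langle y^*,v_i\rangle}$, and put $\bar v=\sum_i\nu_iv_i$. Stationarity gives $y^*=J\bar v/4$, so $\|y^*\|\leq J/4$ and $\nu_i\leq e^{J/2}c_i/c$. Comparing the values at $y^*+y$ and $y^*$ gives
\[
\sum_i\nu_ie^{\langle y,v_i-\bar v\rangle}\leq e^{2\|y\|^2/J}\quad\textrm{for all }y.
\]
With $\gamma=J^{-2/5}$, Chernoff's bound yields
\begin{equation}\label{thin}
\nu\{i\colon|\langle y,v_i-\bar v\rangle|>\gamma\}\leq2e^{-J\gamma^2/8}\leq\gamma\vartheta^3\quad\textrm{whenever }\|y\|\leq1.
\end{equation}
Moreover, by (\ref{class}),
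\begin{equation}\label{mean}
\|\bar v\|^2\leq\rho+D\max_i\nu_i\leq\rho+2e^{-J/2}\vartheta^{-3}=\rho+o(1).
\end{equation}
Give the group $\nu$ the mass $M_\nu=e^{-J/2}c$, and replace each $c_i$ by $c_i-M_\nu\nu_i\geq0$. We start from $c_i=1$ and repeat this until the remaining weight is below $\vartheta^3M$, which takes finitely many steps.

Consider one group. Let $v_0=\bar v/\|\bar v\|$, or $v_0=0$ if $\bar v=0$, and put
\[
r_i=v_i-\langle v_i,v_0\rangle v_0,\qquad s_i=\|r_i\|,\qquad X_i=\langle v_i,v_0\rangle\langle v_0,g\rangle.
\]
Then $\xi_i=X_i+\langle r_i,g\rangle$, and the terms $\langle r_i,g\rangle$ are jointly independent of $\langle v_0,g\rangle$. Keep only the indices with $|\langle v_0,v_i-\bar v\rangle|\leq\gamma$. By (\ref{thin}) this loses $\nu$-mass at most $\vartheta^3$, and by (\ref{mean}) the kept indices have $s_i\geq\sigma$. We let $F$ be the sum of $M_\nu\nu_i\bPhi((w-u_i-X_i)/s_i)$ over all groups and their kept indices.

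For $w'\in\{w,w+\kappa\}$ let $\psi(y)=\min\{1,\exp(3J^{1/5}(y-w'))\}$, so that
\begin{equation}\label{psi}
\one\{y\geq w'\}\leq\psi(y)\leq\one\{y\geq w'-\kappa\}+\vartheta^3.
\end{equation}
Within a group, put $Y=\vartheta^3+\sum_{i\textrm{ kept}}\nu_i\psi(u_i+\xi_i)$ and condition on $\langle v_0,g\rangle$. For a unit vector $y\perp v_0$ we have $\langle y,v_i\rangle=\langle y,v_i-\bar v\rangle$. Since $|\psi'|\leq3J^{1/5}\psi$ and $\psi\leq1$, (\ref{thin}) bounds the derivative of $Y$ in direction $y$, in absolute value, by
\[
3J^{1/5}\{\gamma(Y-\vartheta^3)+\gamma\vartheta^3\}=3J^{-1/5}Y.
\]
So $\log Y$ is $3J^{-1/5}$-Lipschitz in the remaining coordinates. It is therefore within $\kappa/2$ of its conditional mean, except with probability $2\exp(-J^{1/5}/72)\leq\vartheta^3$. That mean is within $9J^{-2/5}/2\leq\kappa/2$ of $\log\bar Y$, where $\bar Y=\E(Y\mid\langle v_0,g\rangle)$.

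By Markov's inequality, with probability at least $1-2\vartheta$, for each of the two values of $w'$ the groups that violate $e^{-\kappa}\bar Y\leq Y\leq e^\kappa\bar Y$ have total mass at most $\vartheta^2M$. Now multiply by $M_\nu$, sum over groups and apply (\ref{psi}) to both $Y$ and $\bar Y$. We use $w'=w$ for the upper bound and $w'=w+\kappa$ for the lower bound. The additive errors total $O(\vartheta^2M)$, which is less than $\vartheta M$.
\end{proof}

The third lemma is Theorem~\ref{thm_law} in the neighborhood of one threshold.

\begin{lemma}\label{lem_local}
Fix $\rho$, $\delta>0$ and $B>0$, and let $J$ be large enough, depending only on these. Let $Z\in\G(\rho,D)$ and $n(z)=|\{i\colon Z_i\geq z\}|$. Let $\zeta$ be a constant or an order statistic of $Z$, and write $n_a=n(\zeta+a/\zeta)$. Outside an event of probability $J^{-10}$ the following holds. If $\zeta\geq J$ and $n(\zeta)\geq De^J$, then for all $-B\leq a\leq b\leq B$,
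\begin{equation}\label{local}
e^{b-a-\delta}\,n_b\ \leq\ n_a\ \leq\ e^{(b-a)/(1-\rho)+\delta}\,n_b.
\end{equation}
If in addition
\begin{equation}\label{peak}
n(z)/\bPhi(z)\leq J\,n(\zeta)/\bPhi(\zeta)\quad\textrm{for all }z,
\end{equation}
then also $n_a\leq e^{b-a+\delta}n_b$.
\end{lemma}

\begin{proof}
Put
\[
x=\log J,\qquad R=x^2,\qquad\theta=x^3.
\]
Choose $\sigma^2<1-\rho$ with $2B/\sigma^2\leq2B/(1-\rho)+\delta/2$, and take $\kappa$ and $\vartheta$ from Lemma~\ref{lem_mixture}. All $o(\cdot)$ and $O(\cdot)$ terms are for $J\to\infty$ and are uniform in $Z$, $D$ and $\zeta$. We will discard $O(J)$ events, each of probability $O(J\bPhi(x)+\vartheta)$. Their total probability is less than $J^{-10}$.

\emph{Step 1: the perturbation.} Let $\bar\zeta$ be a median of $\zeta$, and discard the event $|\zeta-\bar\zeta|>x$. We may then assume $\bar\zeta\geq J-x$. Put $h=\theta/\bar\zeta$. On an enlarged probability space write
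\[
Z=\sqrt{1-h^2}\,Z'+h\xi,
\]
with $Z'$ and $\xi$ independent and distributed as $Z$. Then $\xi=hZ+\sqrt{1-h^2}\,\xi^\circ$, where $\xi^\circ$ is independent of $Z$ and also distributed as $Z$.

Let $\omega$ be a conditional median of $\zeta$ given $Z'$. Given $Z'$, the variable $\zeta$ is an $h$-Lipschitz function of a standard normal vector, so we may discard the event that $w_0=(\zeta-\omega)/h$ has $|w_0|>x$. Now $h\zeta$ and $h\omega$ both equal $\theta+o(1)$. Define
\[
W_i=(Z_i-\omega)/h=u_i+\xi_i,\qquad Q(w)=|\{i\colon W_i\geq w\}|.
\]
The $u_i$ are functions of $Z'$, and $Q(w_0+w)=n(\zeta+hw)$.

Call $i$ \emph{regular} if $|\xi_i^\circ|\leq x$. Since $\xi_i=h\omega+h^2W_i+\sqrt{1-h^2}\,\xi_i^\circ$, a regular $i$ with $W_i\geq w$, for some $|w|\leq2R$, has
\begin{equation}\label{regular}
\xi_i\geq\theta-2x\qquad\textrm{and}\qquad u_i\geq w-\theta-2x.
\end{equation}
For fixed $w$ the set $\{i\colon W_i\geq w_0+w\}$ is a function of $Z$. By Markov's inequality given $Z$, we may assume that at most a fraction $1/J$ of it is irregular, for $w=R$ and for all $w\in\kappa\mathbb{Z}\cap[-2,2]$.

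\emph{Step 2: a smooth approximation.} Let $I=\{i\colon u_i\geq-\theta-R\}$ and $M=|I|$, and let $Q_I(w)$ count the $i\in I$ with $W_i\geq w$. By (\ref{regular}),
\begin{equation}\label{restrict}
Q(w_0+w)=(1+o(1))\,Q_I(w_0+w)\quad\textrm{for }w\in\kappa\mathbb{Z}\cap[-2,2].
\end{equation}
In particular, we need only consider $Z'$ for which $M\geq De^J/2$. Condition on such a $Z'$ and apply Lemma~\ref{lem_mixture} to $(\xi_i)_{i\in I}$. Let $G$ be the sum of those terms of $F$ that have $X_l\geq-x$.

Fix $w\in\kappa\mathbb{Z}\cap[-3R,3R]$. Let $\Sigma=\sum_l\pi_l\bPhi((w-a_l+x)/s_l)$, which is constant given $Z'$, and let $\Sigma'$ be the part of this sum with $X_l<-x$. Then $F(w)-G(w)\leq\Sigma'$ and $G(w)\geq\Sigma-\Sigma'$. The conditional mean of $\Sigma'$ is at most $\bPhi(x)\Sigma$, so we may assume $\Sigma'\leq\Sigma/J$. Also $\Sigma\geq\frac12M\bPhi(2\theta/\sigma)$. At these grid points we therefore have $F=(1+o(1))G$ and $\vartheta M=o(G)$.

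Write $f=\log G$. On $[-3R,3R]$ we have
\begin{equation}\label{shape}
0\leq-f'\leq(1+o(1))\,\theta/\sigma^2,\qquad f''\geq-1/\sigma^2.
\end{equation}
The first bound holds for each term of $G$ by (\ref{mills}), since $w-a_l-X_l\leq\theta+5R$. For the second, each term multiplied by $\exp(w^2/2\sigma^2)$ is log-convex, and hence so is their sum.

As $\kappa\theta\to0$, the function $G$ changes by a factor $1+o(1)$ between adjacent grid points. Discard the exceptional events of Lemma~\ref{lem_mixture} at the grid points. Using that $Q$ and $Q_I$ are monotone, and (\ref{restrict}), we obtain
\begin{equation}\label{approx}
\begin{aligned}
Q(w)\geq Q_I(w)&=(1+o(1))\,G(w)&&\textrm{for }|w|\leq2R,\\
Q(w)&=(1+o(1))\,G(w)&&\textrm{for }|w-w_0|\leq1.
\end{aligned}
\end{equation}

\emph{Step 3: the slope is at least $\theta$.} Given $Z'$, apply Lemma~\ref{lem_wide} to the $\xi_i$ with $u_i\geq R-\theta-3x$, taking $b'=\theta-2x$ and $b=\theta-R+4x$ there. By (\ref{regular}), at least $Q(w_0+R)/2$ of these $\xi_i$ are at least $\theta-2x$. Each of them that is at least $\theta-R+4x$ has $W_i\geq x\geq w_0$. Since $x\ll R\ll\theta$, after discarding one more event we have
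\[
Q(w_0)\geq e^{(1-o(1))\theta R}\,Q(w_0+R).
\]
By (\ref{approx}) and (\ref{shape}), for $|w-w_0|\leq1$ this gives $f(w_0+R)-f(w)\leq-(1-o(1))\theta R$. The bound on $f''$ gives
\[
f(w_0+R)-f(w)\geq(w_0+R-w)f'(w)-O(R^2).
\]
Consequently $-f'(w)\geq(1-o(1))\theta$ for $|w-w_0|\leq1$.

\emph{Step 4: under (\ref{peak}) the slope is at most $\theta$.} By (\ref{peak}) and (\ref{mills}),
\[
Q(w_0-R)\leq Je^{hR(\zeta+1)}Q(w_0)=e^{(1+o(1))\theta R}\,Q(w_0).
\]
For $|w-w_0|\leq1$ we thus have, in the same way,
\[
(1+o(1))\theta R\geq f(w_0-R)-f(w)\geq-(R+w-w_0)f'(w)-O(R^2),
\]
so $-f'(w)\leq(1+o(1))\theta$.

Finally, $n_a=Q(w_0+a/(h\zeta))$ with $h\zeta=\theta+o(1)$. By (\ref{approx}), $\log(n_a/n_b)$ is, up to $o(1)$, the integral of $-f'$ over a subinterval of $[w_0-1,w_0+1]$ of length $(b-a)/(h\zeta)$. The three claims follow from Step 3, (\ref{shape}) and Step 4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_law}]
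A two-sided count at $t$ is the sum of the one-sided counts of $Z$ and $-Z$ at $t/2$, and (\ref{law}) and (\ref{law2}) can be added. After halving $\alpha$ and doubling $K$ it suffices to treat one-sided tests, for which $V(\bPhi(z))=n(z)$.

Let $B=\log C+3$ and $0<\delta<1/2$, and let $j_0$ be a large integer. We apply Lemma~\ref{lem_local} to two families of thresholds:
\begin{enumerate}
\item for each integer $j\geq j_0$ with $De^j\leq|T|$, to the $\lceil De^j\rceil$th largest null statistic, with $J=j$;
\item for each integer $i\geq j_0^2$, to the constant $\zeta=\sqrt i$, with $J=\sqrt i$.
\end{enumerate}
The exceptional probabilities sum to at most $\alpha/2$ if $j_0$ is large. By Lemma~\ref{lem_wei}, outside a further event of probability $\alpha/2$,
\begin{equation}\label{ceiling}
V(t)\leq4emt/\alpha\quad\textrm{for all }t>0.
\end{equation}

Put $\eta=\bPhi(j_0)/C$ and $K=Ce^{j_0}$, and take $t\leq\eta$ and $1\leq c\leq C$. If $V(ct)<De^{j_0}$, all claims are trivial. Otherwise let $z=\bPhi^{-1}(ct)\geq j_0$ and $j=\lfloor\log(n(z)/D)\rfloor\geq j_0$.

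If $z\geq j$, let $\zeta$ be the $\lceil De^j\rceil$th largest null statistic. Then $\zeta\geq z\geq j$ and $n(\zeta)\geq De^j$, so (\ref{local}) applies. It gives $n(\zeta-2/\zeta)\geq e^{2-\delta}De^j>n(z)$, whence $z>\zeta-2/\zeta$. If $z<j$, let $\zeta=\sqrt{\lfloor z^2\rfloor}$. Then $n(\zeta)\geq n(z)\geq De^\zeta$, so (\ref{local}) applies again.

In both cases $z=\zeta+a/\zeta$ with $|a|\leq2$. Write $\bPhi^{-1}(t)=\zeta+b/\zeta$. By (\ref{mills}), $|b-a-\log c|\leq\delta$ if $j_0$ is large. Hence
\[
ce^{-2\delta}\ \leq\ V(ct)/V(t)\ \leq\ c^{1/(1-\rho)}e^{2\delta/(1-\rho)},
\]
which proves (\ref{law}) for small $\delta$.

For (\ref{law2}) we may assume $V(ct)>\eps mt$, so that $n(z)/\bPhi(z)>\eps m/C$. By (\ref{local}) and (\ref{mills}), $n(\zeta)/\bPhi(\zeta)$ is at least a constant multiple of this, with a constant depending only on $\rho$. Together with (\ref{ceiling}) this gives (\ref{peak}) if $j_0$ is large. Then
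\[
V(ct)\leq ce^{2\delta}V(t)\leq cV(t)+(e^{2\delta}-1)\,4eCmt/\alpha,
\]
which proves (\ref{law2}) for small $\delta$. The choices of $\delta$ and then $j_0$ depend only on $\rho$, $\alpha$, $\eps$ and $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bound}]
Apply Theorem~\ref{thm_law} with $\eps/3$ in place of $\eps$. Let $\eta$ and $K_1$ be its constants, and put $K=2K_1$. On the event of that theorem, since $C\geq2$,
\[
\frac{V(Ct)-V(t)}{C-1}\geq(1-2\eps/3)V(t)-K_1D
\]
and
\[
\frac{V(Ct)-V(t)}{C-1}\leq\min\big\{V(t)+\eps mt/3,\ (1+\eps/3)C^{1/(1-\rho)}V(t)\big\}+K_1D.
\]
For $\eps\leq1/2$ we have $(1+\eps)(1-2\eps/3)\geq1$ and $(1+\eps)(1+\eps/3)\leq2$. Substituting $N=V+A$ in (\ref{def_U}) gives (\ref{sandwich}). Finally, $\tau(S)\leq V(t)+|S\setminus L_t|$ for all $S$ and $t$, which gives (\ref{coverage}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_consistency}]
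Apply Theorem~\ref{thm_law} at an arbitrarily small level $\alpha'$. Since $t_m\toP0$, we have $V(Ct_m)\leq2C^{1/(1-\rho)}V(t_m)+K'D$ with probability at least $1-\alpha'-o(1)$, where $K'$ does not depend on $m$. Hence $V(Ct_m)/m_1\toP0$. Because
\[
N(Ct_m)-N(t_m)\leq V(Ct_m)+m_1-A(t_m),
\]
also $U(t_m)/m_1\toP0$. On the event $t_m\leq\eta$, every $S$ satisfies
\[
\bar\tau(S)\leq U(t_m)+|S\setminus L_{t_m}|\leq U(t_m)+\tau(S)+m_1-A(t_m).
\]
The maximum in the theorem is non-negative, as $S=\emptyset$ shows, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exact}]
For $c\geq1$ let $\Delta(c)=\sup_{t\geq ct_m}A(t)/(mt)$. By monotonicity of $A$ and (\ref{signal}),
\[
\E\Delta(c)\leq\sum_{k\geq1}\frac{2\,\E A(2^kct_m)}{2^kc\,mt_m}=O(c^{\beta-1}).
\]
With probability at least $1-\alpha\to1$, inequality (\ref{sandwich}) holds. It gives, for all $t_m\leq t\leq\eta$,
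\[
0\leq\frac{U(t)-V(t)}{mt}\leq\eps\sup_{s>0}\frac{V(s)}{ms}+\eps+\frac{2KD}{mt_m}+4\Delta(C).
\]
By Lemma~\ref{lem_wei} the right-hand side tends to zero in probability, which is the first claim.

On the same event $\pi(L_t)\leq\bar q(L_t)\leq1$. Suppose $|L_t|\geq\delta mt$. If $t_m\leq t\leq\eta$, then $\bar q(L_t)-\pi(L_t)\leq(U(t)-V(t))/(\delta mt)$. If $t>\eta$, then $\bar q(L_t)-\pi(L_t)\leq1-\pi(L_t)\leq\Delta(\eta/t_m)/\delta\toP0$. This proves the second claim.
\end{proof}

The last proof uses a common correlation of order $1/\log(1/t_m)$. This is the critical regime of \citet{Mittal1975}; common-factor models also underlie the examples of \citet{Lei2026}.

\begin{proof}[Proof of Theorem~\ref{thm_monotone}]
Write $t=t_m$ and $z=\bPhi^{-1}(t)$. Choose $\lambda<\lambda_1<\lambda'$, then $0<\gamma<1$ with $\gamma^2\lambda_1>\lambda$, and $w_1>w_0>\sqrt{2\log\lambda_1}$. We construct a second model, with $p$-values $p'$. Each hypothesis is true with probability $\gamma$, independently. False hypotheses have $p_i'=0$. True ones have
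\[
p_i'=\bPhi\big(rW+\sqrt{1-r^2}\,\xi_i\big),\qquad r=w_0/z,
\]
with $W,\xi_1,\ldots,\xi_m$ standard normal and independent of each other and of $T$. For large $m$ we have $r^2\leq\rho$, so $\tilde\tau$ is valid in this model.

Condition on $W=w\in[w_0,w_1]$, and let $G_w$ and $g_w$ be the distribution function and density of a null $p_i'$. For $u\in[(1-\gamma)t,t]$ we have $\bPhi^{-1}(u)=z+O(1/z)$. Hence, uniformly in $u$ and $w$,
\[
\log g_w(u)=w_0w-w_0^2/2+o(1)\geq\log\lambda_1
\]
for large $m$. Also $G_w(u)\geq u$ for $u\geq t$, because $y(1-\sqrt{1-r^2})\leq zr^2\leq rw$ for all $y\leq z$.

We now define $p\geq p'$, independently for each $i$. If $H_i$ is true and $p_i'\in[(1-\gamma)t,t]$, put $p_i=p_i'$ with probability $\lambda_1/g_w(p_i')$. In all other cases in which $H_i$ is true, put $p_i=t+(1-t)G_w(p_i')$. True hypotheses then contribute a sub-density that equals $\gamma\lambda_1$ on $[(1-\gamma)t,t]$, is at most $\gamma/(1-t)$ on $(t,1]$, and vanishes elsewhere. For large $m$ this is at most $f_m$. If $H_i$ is false, draw $p_i$ from the normalized remainder.

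Given $W=w$, the $p_i$ are independent with density $f_m$. The number of true hypotheses in $S=\{i\colon p_i\leq t\}$ is binomial with mean $\gamma^2\lambda_1mt$, so it exceeds $\lambda mt$ with probability tending to 1. By monotonicity, $\tilde\tau(S)$ computed from $p'$ is at most $\tilde\tau(S)$ computed from $p$. Validity in the second model therefore gives
\[
\alpha\geq\{\bPhi(w_0)-\bPhi(w_1)\}\,\big\{\Prob\big(\tilde\tau(L_t)\leq\lambda mt\big)-o(1)\big\},
\]
where the last probability refers to the density $f_m$. Let $m\to\infty$, then $w_1\to\infty$, $w_0\downarrow\sqrt{2\log\lambda_1}$ and $\lambda_1\downarrow\lambda$.
\end{proof}

\end{document}
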